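\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\BCh}{\operatorname{\overline{Ch}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Counting Severi-Brauer summands of Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Severi-Brauer variety of a central division algebra of
degree $p^n$, and let $Y$ be a variety split by the function field of $X$.
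A theorem of Zhykhovich expresses, in terms of rational cycles on
$X\times Y$, how often each shift of the motive of $X$ occurs in the motive
of $Y$ modulo $p$. We give a short proof of this theorem. Besides the
formalism of correspondences, it uses the projective bundle theorem and the
fact that $p^n$ divides the degree of every closed point of $X$. It needs
neither $K$-theory nor the nilpotence theorem, and it shows that the
nilpotence hypothesis on $Y$ can be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $F$, a prime $p$, and a central division algebra $D$ over $F$ of
degree $p^n$, $n\geq1$. Denote by $X=X(1,D)$ its Severi-Brauer variety.
All motives below are Chow motives with coefficients in $\F_p$.

Karpenko proved that the motive $M(X)$ is indecomposable \cite{K95}. He
later showed that the motives of the generalized Severi-Brauer varieties
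$X(p^m,D)$ are built from shifts of certain upper motives, one of which is
$M(X)$ \cite[Theorem 3.8]{K13}. Zhykhovich found that $M(X)$ does occur in
many of them \cite{Z10}, and then determined all its occurrences in the
motive of any variety $Y$ which splits over $F(X)$ and satisfies the
nilpotence principle. By his main theorem \cite[Theorem 3.4]{Z12}, the number
of copies of $M(X)(k)$ in the complete decomposition of $M(Y)$ is
\[
\dim_{\F_p} f_*\BCh_{\dim Y-k}(X\times Y),
\]
where $f\colon X\times Y\to Y$ is the projection and $\BCh$ denotes the
$F$-rational cycles over a splitting field.

The proof in \cite{Z12} establishes two opposite inequalities, by means of
dual systems of cycles and matrices of correspondences. It rests on two
substantial theorems. One is Karpenko's determination of the rational cycles
on $X$ \cite[Proposition 2.1.1]{K95}, which comes from Quillen's computation
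of the $K$-theory of $X$. The other is the nilpotence theorem
\cite[Theorem 92.4]{EKM}, applied to a disjoint union of copies of $X$.

This article gives a proof (Theorem \ref{main}) with none of these
ingredients. We observe that the space $f_*\BCh_{\dim Y-k}(X\times Y)$ is the
value at $M(Y)$ of an additive functor. It can therefore be computed one
indecomposable summand at a time, and the only thing to check is that a
summand with a non-zero contribution is $M(X)(k)$. This follows from the
invertibility of every endomorphism of $M(X)$ of non-zero multiplicity
(Lemma \ref{unit}), which we read off from a triangular matrix and the traces
of its powers. In \S\ref{decompositions} we record what the argument gives
when $Y$ is not known to satisfy the nilpotence principle.

Several of the devices are borrowed. The divisibility of traces in
Lemma \ref{unit} is the idea of Karpenko's second proof of the
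indecomposability of $M(X)$ \cite[Lemma 2.21 and Corollary 2.22]{K13}. He
applies it to projectors and concludes by nilpotence, whereas we apply it to
the diagonal entries of an arbitrary endomorphism. The action of a
correspondence on the Chow group of a projective bundle is used in the manner
of Manin \cite{Ma}. Spreading out a dual cycle from the generic point of $X$
is a step of Zhykhovich's proof, and counting summands by an additive functor
is a standard method in module theory. Related criteria for splitting off a
motivic summand, all proved by means of nilpotence, are
\cite[Lemma 2.14]{K13}, \cite[Theorem 1]{DC} and
\cite[Lemma 4.9 and Theorem 4.10]{GPS}; see also \cite{VZ} and
\cite[Proposition 3.8]{DT}. None of these results is used here.

\section{Chow motives with finite coefficients}

Put $\Lambda=\F_p$. Integral Chow groups are denoted by $\CH$, and
$\Ch=\CH\otimes\Lambda$. Varieties are smooth, complete and equidimensional.
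We work in the category of Chow motives with coefficients in $\Lambda$ as
defined in \cite[\S64]{EKM}. Thus idempotents split,
\[
\Hom\bigl(M(Y)(i),M(Z)(j)\bigr)=\Ch_{\dim Y+i-j}(Y\times Z),
\]
and $\Lambda$ also stands for the motive of a point. A motive is
\emph{split} if it is a finite direct sum of Tate motives $\Lambda(i)$.
When we say that a variety splits over some field, we only require its motive
with coefficients in $\Lambda$ to do so. If $Z$ splits over $L$, then
$\BCh(Z)$ is the image of $\Ch(Z)\to\Ch(Z_L)$; the choice of $L$ is immaterial.
A \emph{complete decomposition} is a decomposition into a finite direct sum of
indecomposable motives.

Let $X$ be a geometrically irreducible variety and $E=F(X)$. The structure
morphism of $X$ and its generic point, viewed as a rational point of $X_E$,
give morphisms
\[
\eps\colon M(X)\to\Lambda
\qquad\text{and}\qquad
\eta\colon\Lambda\to M(X)_E .
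\]
The \emph{multiplicity} of $\phi\in\End M(X)$ is the scalar
$\mult\phi=\eps_E\circ\phi_E\circ\eta\in\Lambda$.

Composing with the graph of a morphism amounts to pulling back
\cite[Proposition 16.1.1]{Fu}. Hence, for any variety $Z$, with integral
coefficients as well as modulo $p$, the map
\begin{equation}\label{generic}
u\longmapsto u_E\circ\eta
\end{equation}
is the restriction of cycles on $X\times Z$ to the generic fibre $Z_E$ of
$X\times Z\to X$.

We need two formal remarks.

\begin{lemma}\label{spread}
For any motive $N$ over $F$, every morphism $\Lambda\to N_E$ has the form
$\alpha_E\circ\eta$ with $\alpha\in\Hom(M(X),N)$.
\end{lemma}

\begin{proof}
The assertion passes to direct sums and summands, so we may take $N=M(Z)(j)$.
It then says that \eqref{generic} is surjective. This holds because a
subvariety of $Z_E$ is the generic fibre of its closure in $X\times Z$.
\end{proof}

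\begin{lemma}\label{section}
If $N$ is a direct summand of a split motive $S$, then every non-zero
morphism $b\colon N\to\Lambda$ has a right inverse.
\end{lemma}

\begin{proof}
For one of the Tate summands of $S$, the composite
$\Lambda(i)\to S\to N\to\Lambda$ is non-zero. This forces $i=0$, and the
composite is then invertible since $\End\Lambda=\Lambda$ is a field.
\end{proof}

\section{Main results}

From now on $X=X(1,D)$, $M=M(X)$, $E=F(X)$ and $d=\dim X=p^n-1$. We use two
classical properties of $X$.

\begin{enumerate}
\item[(A)] The first projection $X\times X\to X$ is a projective bundle,
since over $X$ the algebra $D$ becomes the endomorphism algebra of a vector
bundle (see \cite[Proposition 4.3]{IK}). By the projective bundle theorem
\cite[Theorem 3.3]{Fu}, $\CH(X\times X)$ is a free $\CH(X)$-module with basis
$1,\xi,\dots,\xi^d$, where $\xi=c_1(\mathcal O(1))$. On the generic fibre
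$X_E\simeq\mathbb P^d_E$ the class $\xi$ restricts to the hyperplane class $h$.
\item[(B)] The degree of any closed point of $X$ is divisible by $p^n$,
since its residue field splits $D$ (see \cite[Chapters 4 and 5]{GS}).
\end{enumerate}

\begin{lemma}\label{unit}
An endomorphism of $M$ of non-zero multiplicity is invertible.
\end{lemma}

\begin{proof}
Represent the endomorphism by an integral class $\phi\in\CH^d(X\times X)$.
The operator $u\mapsto\phi\circ u$ on $\CH(X\times X)$ preserves codimension,
and it is $\CH(X)$-linear by the projection formula. So its matrix in the
basis from (A) is triangular:
\begin{equation}\label{triangular}
\phi\circ\xi^i=a_i\,\xi^i+\sum_{j<i}c_{ij}\,\xi^j,
\qquad a_i\in\Z,\quad c_{ij}\in\CH^{i-j}(X).
\end{equation}
Apply \eqref{generic}. The terms with $j<i$ vanish on the generic fibre, and
we get $\phi_E\circ h^i=a_ih^i$. In particular $a_d$ reduces modulo $p$ to the
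multiplicity, so that $p\nmid a_d$.

For $m\geq1$, the $m$-th composition power $\phi^m$ multiplies $h^i$ by
$a_i^m$, which means that $(\phi^m)_E=\sum_i a_i^m\,h^{d-i}\times h^i$.
The pull-back of $\phi^m$ to the diagonal is therefore a $0$-cycle class on
$X$ of degree $\sum_i a_i^m$. By (B),
\[
a_0^m+a_1^m+\dots+a_d^m\equiv0\pmod{p^n}.
\]
Take $m=(p-1)p^n$. Modulo $p^n$, the term $a_i^m$ is $0$ if $p\mid a_i$, and
is $1$ otherwise. So the number of indices $i$ with $p\nmid a_i$ is a multiple
of $p^n$. This number is positive, and there are only $p^n$ indices. Hence no
$a_i$ is divisible by $p$.

The matrix \eqref{triangular} is thus invertible modulo $p$. Consequently left
multiplication by the given endomorphism is bijective on the ring
$\End M=\Ch^d(X\times X)$, and the endomorphism is a unit.
\end{proof}

\begin{cor}[{Karpenko \cite{K95}}]\label{indecomposable}
The motive $M$ is indecomposable.
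\end{cor}

\begin{proof}
If $\pi$ is a projector, then $\mult\pi+\mult(1-\pi)=1$. So one of the
projectors $\pi$ and $1-\pi$ is invertible, and hence equal to $1$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 3.4]{Z12}}]\label{main}
Let $Y$ be a variety which splits over $F(X)$, let $f\colon X\times Y\to Y$ be
the projection, and let $k\in\Z$. Every complete decomposition of $M(Y)$ has
exactly
\[
\dim_{\F_p}f_*\BCh_{\dim Y-k}(X\times Y)
\]
summands isomorphic to $M(X)(k)$.
\end{thm}

\begin{proof}
For a motive $N$ over $F$, consider the vector space
\[
V(N)=\{(\eps\circ\beta)_E : \beta\in\Hom(N,M)\}\subset\Hom(N_E,\Lambda).
\]
It is functorial in $N$, and $V(N\oplus N')=V(N)\oplus V(N')$. It has the
following three properties.

\smallskip
(i) \emph{$V\bigl(M(Y)(-k)\bigr)=f_*\BCh_{\dim Y-k}(X\times Y)$.}
Indeed, the morphisms $M(Y)(-k)\to M$ are the elements of
$\Ch_{\dim Y-k}(Y\times X)$, and composition with $\eps$ is the push-forward
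to $Y$.

\smallskip
(ii) \emph{$\dim V(M)=1$.}
Indeed, $V(M)$ contains $\eps_E$, which is a basis of
$\Hom(M_E,\Lambda)=\Ch^0(X_E)$.

\smallskip
(iii) \emph{If $N$ is a direct summand of $M(Y)(-k)$ and $V(N)\neq0$, then $M$
is a direct summand of $N$.}
Choose $\beta\colon N\to M$ with $(\eps\circ\beta)_E\neq0$. As $M(Y)_E$ is
split, $(\eps\circ\beta)_E$ has a right inverse by Lemma \ref{section}. By
Lemma \ref{spread}, this right inverse is $\alpha_E\circ\eta$ for some
$\alpha\colon M\to N$. Then
\[
\mult(\beta\circ\alpha)=(\eps\circ\beta)_E\circ(\alpha_E\circ\eta)=1,
\]
and $\beta\circ\alpha$ is invertible by Lemma \ref{unit}.

\smallskip
Now shift a complete decomposition of $M(Y)$ by $-k$ and apply $V$. By (ii)
and (iii), an indecomposable summand contributes $1$ to the dimension if it is
isomorphic to $M$, and $0$ otherwise. The total is given by (i).
\end{proof}

\begin{rem}
Zhykhovich assumes in addition that $Y$ satisfies the nilpotence principle,
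that is, endomorphisms of $M(Y)$ killed by a field extension are nilpotent.
Then $M(Y)$ has a complete decomposition, which is unique up to isomorphism
\cite[Corollary 2.6]{K13}. This is what allows one to speak of \emph{the}
complete decomposition in his statement. It plays no part in the count, and
Theorem \ref{main} contains his theorem in full.
\end{rem}

\section{Complete motivic decompositions}\label{decompositions}

Without the nilpotence principle, we do not know that $M(Y)$ has a complete
decomposition. The part of it made of shifts of $M$ exists nevertheless, and
obeys the same formula.

\begin{cor}
Let $Y$ be any variety which splits over $F(X)$. There is a finite
decomposition
\[
M(Y)\simeq N\oplus\bigoplus_{k\in\Z}M(k)^{\oplus r_k}
\]
such that no shift of $M$ is a direct summand of $N$. In every such
decomposition, $r_k=\dim_{\F_p}f_*\BCh_{\dim Y-k}(X\times Y)$ for all $k$.
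\end{cor}

\begin{proof}
Split off shifts of $M$ for as long as possible. The process stops, because
each of them accounts for $p^n$ dimensions of the finite-dimensional space
$\Ch(Y_E)$.

To find $r_k$, shift the decomposition by $-k$ and use properties (i)--(iii)
from the proof of Theorem \ref{main}. By (iii), $V(N(-k))=0$. A summand
$M(j-k)$ with $j\neq k$ is indecomposable by Corollary \ref{indecomposable},
and is not isomorphic to $M$, as one sees over $E$. So $V$ vanishes on it as
well. Now (i) and (ii) give the formula.
\end{proof}

\begin{rem}
For $Y=X(p^m,D)$, the ring $\BCh(X\times Y)$ is described by Chern classes in
\cite[Proposition 3.7]{Z12}, and explicit complete decompositions are worked
out in \cite[\S4]{Z12}. Those computations are independent of the way the
counting formula is proved, and we do not repeat them.
\end{rem}

\end{document}
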